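# THE QUANTUM DOUBLE AND DIFFERENTIAL CALCULI IN TWO FRAMES.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonechi, Giachetti, Maciocco, Sorace and Tarlini proved that the differential calculi on an $n$-dimensional bicovariant bimodule are described by triangular $(n+1)$-dimensional representations of the Drinfeld double. We give a short proof from the axioms. A triangular representation is subject to two equations. One is the Leibniz rule. The other says that the differential has mirror-image expansions in the left-invariant and the right-invariant frame. The classification of bicovariant bimodules and the cohomological forms of the theorem follow from the same argument.

*Mathematics Subject Classification*: 16T05, 58B32

**1.** In the theory of Woronowicz [1] the one-forms on a quantum group make up a bicovariant bimodule. Podleś and Woronowicz [2] related these bimodules to representations of the Drinfeld double [3]. The main result of Bonechi et al. [4, Theorem (13)] then identifies the calculi on a given bimodule with certain triangular extensions of its representation. Their proof expands the relations of the double in structure constants and conjugates by the canonical element to reach the adjoint action. It relies on [1] for the structure of the bimodules and for the link between the adjoint action and covariance.

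The shortest route we know in the later literature has four steps. One replaces the bimodule by a Yetter–Drinfeld module [5], turns the differential into a cocycle equivariant for the adjoint coaction [6, Theorem 2.5], verifies the Yetter–Drinfeld condition on the extension defined by this cocycle [7, Section 1], and translates back to the double [8]. The extended bimodule of [1], as used in [9], can replace the two middle steps, but the outer ones remain.

In this letter we avoid all these translations. We use a single lemma: a covariant map is determined by its value at the identity. Applied in both invariant frames, it shows that the defining relation of the double is already the covariance condition. No Yetter–Drinfeld modules, adjoint actions, right ideals or canonical element enter the proof, and no structure theorem is quoted. The antipode serves only to set up the frames and to check that the differentials generate the bimodule.

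Only the arrangement of the argument is claimed as new. The two frames, and their comparison leading to (5) below, go back to [1]; see also [10]. Recovering a covariant map by means of the counit is a standard device, used in [6] in the left frame. Encoding a derivation by triangular matrices is classical. Our identity (10) occurs in [4, Remark (18)(i)] as a formal analogue of the passage from left- to right-invariant vector fields, and we turn that analogy into the proof.

The letter is organized as follows. The second section contains the frames and the lemma, and the third puts the double in matrix form. Bimodules are classified in the fourth section and the main theorem is proved in the fifth. The sixth gives an example, and the last derives the cohomological statements.

**2.** Let $\mathcal F$ be a Hopf algebra over a field $k$, with bijective antipode $S$. We write $\Delta a=a_{(1)}\otimes a_{(2)}$ and sum over repeated indices. For a row or a matrix $f$ of linear functionals on $\mathcal F$, put
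$$f\star a=a_{(1)}\,f(a_{(2)}),\qquad a\star f=f(a_{(1)})\,a_{(2)} .$$
Since $\Delta$ and $\epsilon$ are algebra homomorphisms and $\epsilon(f\star a)=f(a)$, a square matrix $f$ is a representation of $\mathcal F$ if and only if $a\mapsto f\star a$ is an algebra homomorphism.

A *bicovariant bimodule* is an $\mathcal F$-bimodule $\Gamma$ with commuting left and right coactions $\delta_L,\delta_R$, each satisfying $\delta(a\gamma b)=\Delta(a)\,\delta(\gamma)\,\Delta(b)$. Its *dimension* is that of the space ${}_{inv}\Gamma=\{\gamma:\delta_L\gamma=1\otimes\gamma\}$. A linear map $t:\mathcal F\to\Gamma$ is *left-covariant*, respectively *right-covariant*, if
$$\delta_L\,t(a)=a_{(1)}\otimes t(a_{(2)}),\qquad\text{respectively}\qquad \delta_R\,t(a)=t(a_{(1)})\otimes a_{(2)} .$$
A *bicovariant derivation* is a map $d$ with both properties and with $d(ab)=a\,db+(da)\,b$. If moreover $\Gamma=\mathcal F\,d\mathcal F$, then $(\Gamma,d)$ is a *bicovariant first order differential calculus*.

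Let $Q\in M_n(\mathcal F)$ be *multiplicative*, that is, $\Delta Q_{ij}=Q_{il}\otimes Q_{lj}$ and $\epsilon(Q)=1$. Then $Q$ has the inverse $S(Q)$. Let $\Gamma_Q$ be the free left module with basis the column $\omega=(\omega_1,\dots,\omega_n)^t$, and let
$$\eta=Q\,\omega$$
be a second basis. We call $\omega$ and $\eta$ the *left* and the *right frame*, and define two coactions by
$$\delta_L(a\,\omega_i)=a_{(1)}\otimes a_{(2)}\,\omega_i,\qquad \delta_R(a\,\eta_i)=a_{(1)}\,\eta_i\otimes a_{(2)} .\tag{1}$$
They commute, because both composites send $a\eta_i$ to $a_{(1)}Q_{ij}\otimes a_{(2)}\eta_j\otimes a_{(3)}$. Since $\omega=S(Q)\eta$, we also have
$$\delta_R\,\omega_i=\omega_j\otimes R_{ji},\qquad\text{where}\quad R_{ji}=S(Q_{ij}).\tag{2}$$

Every $n$-dimensional bicovariant bimodule is some $\Gamma_Q$ once its right multiplication is forgotten. We recall the usual argument [11]. Write $\delta_L\gamma=\gamma_{(-1)}\otimes\gamma_{(0)}$. The element $S(\gamma_{(-1)})\gamma_{(0)}$ is left-invariant, and $\gamma\mapsto\gamma_{(-2)}\otimes S(\gamma_{(-1)})\gamma_{(0)}$ inverts the multiplication $\mathcal F\otimes{}_{inv}\Gamma\to\Gamma$. So a basis $\omega$ of ${}_{inv}\Gamma$ is a basis of the left module $\Gamma$. As the coactions commute, ${}_{inv}\Gamma$ is a right comodule, whence $\delta_R\omega_i=\omega_j\otimes R_{ji}$ with $R$ multiplicative. By (2) it suffices to take $Q_{ij}=S^{-1}(R_{ji})$.

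Given a linear map $t:\mathcal F\to\Gamma_Q$, apply $\epsilon$ to the coordinates of $t(a)$. The resulting row $\tau(a)$ is the *value of $t$ at the identity*. It is the same in both frames, because $\epsilon(Q)=1$.

**(3) Lemma.** *The map $t$ is left-covariant if and only if $t(a)=(\tau\star a)\,\omega$ for all $a$. It is right-covariant if and only if $t(a)=(a\star\tau)\,\eta$ for all $a$.*

*Proof.* Write $t(a)=c_i(a)\,\omega_i$. By (1), left covariance means $\Delta c_i(a)=a_{(1)}\otimes c_i(a_{(2)})$. Applying $\mathrm{id}\otimes\epsilon$ gives $c_i(a)=\tau_i\star a$, and the converse is coassociativity. For right covariance use the frame $\eta$ and apply $\epsilon\otimes\mathrm{id}$. ∎

**3.** Let $\mathcal U$ be a Hopf algebra in nondegenerate duality with $\mathcal F$. As an algebra, the *double* $\mathcal D$ is generated by the algebras $\mathcal F$ and $\mathcal U$ subject to
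$$\langle X_{(1)},a_{(2)}\rangle\;a_{(1)}X_{(2)}=\langle X_{(2)},a_{(1)}\rangle\;X_{(1)}a_{(2)},\qquad a\in\mathcal F,\ X\in\mathcal U.\tag{4}$$
This is relation (8) of [4]. The two counits define a character $\epsilon$ of $\mathcal D$.

As in [4], representations of $\mathcal U$ are understood to have their matrix elements in $\mathcal F$. They are thus the maps $X\mapsto\langle X,Q\rangle$ with $Q$ multiplicative. Substitute such a representation, and a representation $f$ of $\mathcal F$ of the same size, into (4). The two sides become $\langle X,(a\star f)\,Q\rangle$ and $\langle X,Q\,(f\star a)\rangle$. Hence the pair defines a representation $\rho=(f,Q)$ of $\mathcal D$ if and only if
$$(a\star f)\,Q=Q\,(f\star a)\qquad\text{for all } a\in\mathcal F.\tag{5}$$

**4.** We first apply the lemma to right multiplication. This recovers the correspondence of [2] and [4, Theorem (6)].

**(6) Theorem.** *The rule $\omega\,a=(f\star a)\,\omega$ gives a bijection between the representations $(f,Q)$ of $\mathcal D$ and the right multiplications that make $\Gamma_Q$ a bicovariant bimodule.*

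*Proof.* A right multiplication commuting with the left one is determined by the maps $a\mapsto\omega_i a$. It is compatible with $\delta_L$ exactly when these maps are left-covariant. By Lemma (3) this means $\omega a=(f\star a)\omega$ for a unique matrix $f$ of functionals. This rule defines a right action exactly when $a\mapsto f\star a$ is a homomorphism, that is, when $f$ is a representation.

Compatibility with $\delta_R$ means that the maps $a\mapsto\eta_i a$ are right-covariant. Now $\eta a=Q(f\star a)\omega$ also has the value $f$ at the identity. By Lemma (3) the condition is therefore $Q(f\star a)\omega=(a\star f)\eta$, which is (5). ∎

By (2) we have $\langle X,R\rangle=\rho(S X)^t$, so our conventions agree with those of [4].

**5.** We now apply the lemma to the differential and obtain the main theorem.

**(7) Theorem.** *Let $\Gamma$ be the $n$-dimensional bicovariant bimodule of a representation $\rho=(f,Q)$ of $\mathcal D$. Let $\chi=(\chi_1,\dots,\chi_n)$ be a row of linear functionals on $\mathcal F$, for instance elements of $\mathcal U$, and put $da=(\chi\star a)\,\omega$.*

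*(i) The map $d$ is a bicovariant derivation if and only if*
$$\hat\rho(a)=\begin{pmatrix}\epsilon(a)&\chi(a)\\0&\rho(a)\end{pmatrix},\qquad \hat\rho(X)=\begin{pmatrix}\epsilon(X)&0\\0&\rho(X)\end{pmatrix}\qquad(a\in\mathcal F,\ X\in\mathcal U)\tag{8}$$
*define an $(n+1)$-dimensional representation of $\mathcal D$. Every bicovariant derivation into $\Gamma$ arises in this way from a unique $\chi$.*

*(ii) One has $\Gamma=\mathcal F\,d\mathcal F$ if and only if the $\chi_i$ are linearly independent.*

*Hence the bicovariant calculi on $\Gamma$ are in bijection with the representations (8) having linearly independent $\chi_i$.*

*Proof.* (i) By Lemma (3), the maps $da=(\chi\star a)\omega$ are exactly the left-covariant maps, and $\chi$ is the value of $d$ at the identity. The matrices (8) form the pair
$$\hat f=\begin{pmatrix}\epsilon&\chi\\0&f\end{pmatrix},\qquad \hat Q=\begin{pmatrix}1&0\\0&Q\end{pmatrix}.$$
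This pair represents $\mathcal D$ exactly when $a\mapsto\hat f\star a$ is a homomorphism and (5) holds for $(\hat f,\hat Q)$. Both conditions hold in the diagonal blocks. Their upper right corners are
$$\chi\star(ab)=a\,(\chi\star b)+(\chi\star a)(f\star b),\tag{9}$$
$$(a\star\chi)\,Q=\chi\star a.\tag{10}$$
The unit condition $\chi(1)=0$ follows from (9) with $a=b=1$. Multiplying on the right by the basis $\omega$ turns (9) and (10) into the equivalent equations
$$d(ab)=a\,db+(da)\,b,\qquad\qquad (a\star\chi)\,\eta=da .$$
The first is the Leibniz rule. The second is right covariance, by Lemma (3).

(ii) The $\chi_i$ are independent exactly when the rows $\chi(a)$ span $k^n$. If they span, the identity $S(a_{(1)})\,da_{(2)}=\chi(a)\,\omega$ puts every $\omega_i$ in $\mathcal F\,d\mathcal F$. Conversely, if $\omega_i=\sum_s b_s\,da_s$, applying $\epsilon$ to the coordinates shows that the $i$-th unit row is $\sum_s\epsilon(b_s)\chi(a_s)$. ∎

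**(11) Remarks.** (i) In [4] a calculus is specified through its quantum Lie algebra, by conditions (15) and (17) of that paper:
$$\Delta\chi_i=\chi_j\otimes f_{ji}+1\otimes\chi_i,\qquad \epsilon(\chi_i)=0,\qquad S(X_{(1)})\,\chi_i\,X_{(2)}=\langle X,R_{ij}\rangle\,\chi_j .\tag{12}$$
The theorem holds in this formulation too. The first two conditions say that $\hat f$ is a representation, which is (9). For the third, apply to both sides of (10) the operation that sends a linear map $c$ to $c'(a)=S(a_{(1)})\,c(a_{(2)})$. It is invertible, with $c(a)=a_{(1)}c'(a_{(2)})$, so (10) is equivalent to
$$S(a_{(1)})\,\chi(a_{(2)})\,a_{(3)}\,Q=\chi(a)\,1.\tag{13}$$
Multiplying on the right by $Q^{-1}=R^t$ and pairing with an arbitrary $X\in\mathcal U$ gives exactly the third condition.

(ii) The proofs remain valid in infinite dimension, with rows of finite support and row-finite matrices. Linear independence must then be replaced by the condition that the $\chi(a)$ span the space of rows.

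**6.** Finite groups show what (10) means. Let $\mathcal F$ be the algebra of functions on a finite group $G$, let $\mathcal U=kG$, and let $\mathcal C\ne\{e\}$ be a conjugacy class. For $g,h\in\mathcal C$ put
$$f_{gh}=\delta_{gh}\,g,\qquad \chi_g=g-e,\qquad Q_{gh}(x)=\delta_{gx,\,xh}\quad(x\in G),$$
with no summation. Then $\hat f$ is a representation and $Q$ is multiplicative. Conditions (5) and (10) both reduce to the fact that $a(gx)=a(xh)$ when $g=xhx^{-1}$. We obtain the familiar calculus of the class $\mathcal C$.

If $Q$ is multiplied by a nontrivial character $G\to k^\times$, then (5) still holds but (10) fails. The span of the $\chi_g$ is unchanged and is still stable under the adjoint action. So, on a *given* bimodule, the stability required in [4] has to be read in the precise form (12), which is the form used in the proof there.

**7.** We conclude with Propositions (19) and (23) of [4]. Make the space $V=k^n$ of rows a $\mathcal D$-bimodule by $\alpha\cdot v=\epsilon(\alpha)v$ and $v\cdot\alpha=v\rho(\alpha)$. A Hochschild 1-cocycle of $\mathcal D$, or of $\mathcal F$, is a linear map $\varphi$ into $V$ with
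$$\varphi(\alpha\beta)=\epsilon(\alpha)\,\varphi(\beta)+\varphi(\alpha)\,\rho(\beta).$$
Put $\mathrm{Ad}_X a=a_{(2)}\langle X,S(a_{(1)})a_{(3)}\rangle$. A linear map $\chi:\mathcal F\to V$ is called *invariant* if $\chi(\mathrm{Ad}_{X_{(1)}}a)\,\rho(X_{(2)})=\epsilon(X)\chi(a)$ for all $a$ and $X$.

**(14) Proposition.** *For a linear map $\chi:\mathcal F\to V$ the following are equivalent:*

*(a) $da=(\chi\star a)\,\omega$ is a bicovariant derivation;*

*(b) $\chi$ extends to a 1-cocycle of $\mathcal D$ vanishing on $\mathcal U$, necessarily in a unique way;*

*(c) $\chi$ is an invariant 1-cocycle of $\mathcal F$.*

*Proof.* A map $\varphi$ is a cocycle exactly when $\begin{pmatrix}\epsilon&\varphi\\0&\rho\end{pmatrix}$ is a representation. Since $\mathcal F$ and $\mathcal U$ generate $\mathcal D$, the equivalence of (a) and (b) is Theorem (7)(i). In (c), the cocycle condition is equivalent to (9). Invariance is (13) paired with an arbitrary $X$, and so is equivalent to (10). ∎

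By Theorem (7)(ii), the axiom $\Gamma=\mathcal F\,d\mathcal F$ selects the surjective cocycles, as Majid pointed out in [12].

**(15) Corollary.** *Let $v\in V$ satisfy $v\rho(X)=\epsilon(X)v$ for all $X\in\mathcal U$. Then the coboundary $\chi(a)=\epsilon(a)v-v\rho(a)$ is an invariant cocycle. Its derivation is $da=a\theta-\theta a$, where the form $\theta=v\,\omega$ is left- and right-invariant.*

*Proof.* The coboundary of $v$ on $\mathcal D$ vanishes on $\mathcal U$, so (b) holds. The formula for $d$ follows from $\omega a=(f\star a)\omega$. The hypothesis means $vQ=v$, so $\theta=v\omega=v\eta$ has constant coordinates in both frames. ∎
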